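# THE EULER SCHEME FOR LÉVY DRIVEN EQUATIONS: SHARP SOBOLEV CONDITIONS FOR THE LIMIT THEOREMS

Claude

*Autonomous unpublished manuscript*

Jacod (2004) found the limit of the normalized Euler error for $dX=f(X_-)\,dY$, where $f$ is $C^3$ and $Y$ is a pure jump Lévy process whose small jumps have index $\alpha\in(0,2)$. We determine how much regularity this theorem needs. When $\alpha>1$ and $f$ is continuous and nowhere zero, the errors multiplied by $(n/\log n)^{1/\alpha}$ are tight if and only if $f\in W^{1,\alpha}_{\rm loc}$, and they then converge in law. When $\alpha\le1$, the nontrivial limit theorems hold for nonvanishing $f\in W^{1,p}_{\rm loc}$ with any $p>1$. They fail for $p=1$, except when $Y$ has finite variation and a nonzero drift. The Lévy measure may be singular throughout.

## 1. Introduction

Let $Y$ be a real Lévy process, relative to a filtration $(\mathcal F_t)$, with characteristics $(b,0,F)$ for the truncation $y1_{\{|y|\le1\}}$. The equation studied here is
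$$X_t=x_0+\int_0^tf(X_{s-})\,dY_s.\tag{1.1}$$
Write $\kappa=\kappa_n(t)=i/n$ for $t\in(i/n,(i+1)/n]$. The Euler scheme, its discretized error and the discretized driver are
$$X^n_t=x_0+\int_0^tf(X^n_{\kappa_n(s)})\,dY_s,\qquad U^n_t=X^n_{[nt]/n}-X_{[nt]/n},\qquad\overline Y^n_t=Y_{[nt]/n}.$$

When the driver has a Gaussian part, the right normalization of $U^n$ is $\sqrt n$; see Jacod and Protter (1998). The pure jump case was treated by Jacod (2004) for $f\in C^3$. His Remark 1.6 adds that $C^2$ suffices if $\alpha\le1$, and $C^1$ if $Y$ is symmetric stable. Wang (2015) extended the theory to Itô semimartingales. Ben Alaya, Kebaier and Ngo (2021) treated multilevel errors, again for $f\in C^3$, and Wang and Ye (2026) treated McKean–Vlasov equations whose coefficients have Lipschitz derivatives. For Lipschitz coefficients and stable noise, Mikulevičius and Xu (2018) give upper bounds on the strong error.

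Limit theorems under Sobolev conditions on a *drift* are due to Dareiotis, Gerencsér and Lê (2023) for Brownian noise and to Hirokane (2026) for additive noise. We know of no limit theorem for (1.1) in which $f'$ may be locally unbounded, and of no necessary condition on $f$.

Put $\theta_+(r)=F((r,\infty))$, $\theta_-(r)=F((-\infty,-r))$ and $\theta(r)=\theta_+(r)+\theta_-(r)$. We keep Jacod's assumptions on $Y$.

**Hypothesis (H1-$\alpha$).** $\theta(r)\le Cr^{-\alpha}$ for $0<r\le1$.

**Hypothesis (H2-$\alpha$).** $r^\alpha\theta_\pm(r)\to\theta_\pm$ as $r\to0$, with $\theta_++\theta_->0$.

There are five cases.

- *Case* 1: (H2-$\alpha$) with $1<\alpha<2$, and $u_n=(n/\log n)^{1/\alpha}$.
- *Case* 2a: (H2-$\alpha$) with $\alpha=1$, and $u_n=n/(\log n)^2$.
- *Case* 2b: (H2-$\alpha$) with $\alpha=1$, $F$ symmetric, and $u_n=n/\log n$.
- *Case* 3a: (H1-$\alpha$) with $\alpha<1$, $d:=b-\int_{|y|\le1}yF(dy)\ne0$, and $u_n=n$. (For $d=0$, Jacod's limit is zero.)
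- *Case* 3b: (H2-$\alpha$) with $\alpha<1$, $F$ symmetric, $b=0$, and $u_n=(n/\log n)^{1/\alpha}$.

The limiting error solves
$$U_t=\int_0^tf'(X_{s-})U_{s-}\,dY_s-W_t.\tag{1.2}$$
In Cases 1, 2b and 3b, $W=\int ff'(X_-)\,dV$. Here $V$ is an $\alpha$-stable process independent of $Y$, centered in Case 1 and symmetric otherwise, with Lévy measure
$$\tfrac\alpha2\big((\theta_+^2+\theta_-^2)1_{\{x>0\}}+2\theta_+\theta_-1_{\{x<0\}}\big)|x|^{-1-\alpha}dx .$$
In Case 2a, $W_t=-\frac14(\theta_+-\theta_-)^2\int_0^tff'(X_s)\,ds$. In Case 3a,
$$W_t=d\sum_{s\le t}\big(\Delta f(X)_s\,\xi_s+ff'(X_{s-})\Delta Y_s(1-\xi_s)\big)+\frac{d^2}2\int_0^tff'(X_s)\,ds,$$
where the jumps of $Y$ carry independent marks $\xi_s$, uniform on $[0,1]$.

**Theorem A** [Jacod (2004), Theorem 1.2]. *If $f$ is $C^3$ and $X$ does not explode, then $(\overline Y^n,u_nU^n)$ converges in law to $(Y,U)$ for the Skorokhod topology. In Case 2a, $u_nU^n\to U$ in probability, locally uniformly in time.*

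We replace $C^3$ by the following condition.

**Hypothesis (S-$p$).** $f$ is locally absolutely continuous, $f'\in L^p_{\rm loc}$, and $f$ is $C^1$ on an open set containing its zeros.

By $f'$ we mean any Borel version that equals the classical derivative on each open interval where $f$ is $C^1$.

**Theorem 1.1.** *Assume (S-$p$), with $p=\alpha$ in Case 1, $p=1$ in Case 3a, and some $p>1$ in the other cases. Let $X$ be a nonexploding solution of (1.1). Then $X$ is pathwise unique, equation (1.2) is well defined, and all conclusions of Theorem A hold.*

For $\alpha>1$ the converse holds, even among measurable coefficients.

**Theorem 1.2.** *In Case 1, let $f$ be Borel and locally bounded. Let $I\ni x_0$ be an open interval such that $f$ has a positive infimum on each compact subset of $I$. Suppose that, for some nonexploding solution $X$ and some $T>0$, the variables $u_n\sup_{t\le T}|U^n_t|$ are tight. Then $f$ agrees a.e. on $I$ with a function in $W^{1,\alpha}_{\rm loc}(I)$.*

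Since $(f,Y)$ may be replaced by $(-f,-Y)$, these two theorems give a characterization.

**Corollary 1.3.** *In Case 1, let $f$ be continuous and nowhere zero, and let $X$ be a nonexploding solution. Then*
$$(u_nU^n)\text{ is tight}\iff(u_nU^n)\text{ converges in law}\iff f\in W^{1,\alpha}_{\rm loc}(\mathbb R).$$

The restriction $p>1$ in Theorem 1.1 is also necessary.

**Theorem 1.4.** *Consider Case 2b, Case 3b, or Case 2a with $\theta_+\ne\theta_-$. There is an absolutely continuous $f$, with $1\le f\le3$ and $f'\in L^1$, such that the variables $u_n\sup_{t\le1}|U^n_t|$ fail to be tight for every solution of (1.1).*

**Remark 1.1.** We thus know, in every case with a nontrivial limit, exactly which $p\ge1$ make Theorem A true under (S-$p$). They are $p\ge\alpha$ in Case 1, $p>1$ in Cases 2a, 2b and 3b, and all $p\ge1$ in Case 3a.

**Remark 1.2.** For $\alpha\le1$ we do not characterize the individual functions $f$ for which the rate holds. For symmetric stable $Y$, no smoothness condition at a given point $z\ne x_0$ can be necessary. Indeed, if $f$ lies between two positive constants, $X$ is a time-changed stable process [Rosiński and Woyczyński (1986)]. It therefore stays away from $z$ on bounded time intervals.

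**Remark 1.3.** Some assumption at the zeros of $f$ is needed. Let $Y$ be symmetric stable with $\alpha>1$, let $x_0=0$, and take $f(x)=|x|^\gamma\wedge1$ with $1-1/\alpha<\gamma<1/\alpha$. Then $f\in W^{1,\alpha}_{\rm loc}$ and $X^n\equiv0$, but (1.1) has a nonzero solution [Zanzotto (2002)].

We deduce Theorem 1.1 from Theorem A by showing that the normalized error is continuous in $f$ for a Sobolev norm, asymptotically uniformly in $n$. For Theorem 1.2, we extract from tightness a logarithmic bound on a Gagliardo-type integral of $f$. The principle that such bounds characterize Sobolev spaces is due to Bourgain, Brezis and Mironescu (2001); we prove the variant we need.

Both directions rest on occupation estimates. Their use with Sobolev coefficients is standard in uniqueness proofs; see Chen and Zhang (2016). Our upper bound builds on the freezing argument of Fournier and Printems (2010) and Debussche and Fournier (2013).

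Section 2 contains tools from stochastic calculus, and Section 3 the occupation estimates. Section 4 proves the continuity in $f$. The theorems are proved in Section 5.

## 2. General tools

Fix a horizon $T$. We write $H\cdot Y$ for the stochastic integral, $Z^*_t=\sup_{s\le t}|Z_s|$, and "ucp" for locally uniform convergence in probability. The letters $C,c$ denote positive constants.

Let $\beta=1$ in Case 3a and $\beta=\alpha$ otherwise. Set
$$\begin{array}{llll}\Lambda(v)=|v|^\beta,&\nu=\beta,&\delta(h)=h^{1/\beta}&\text{outside Case 2a},\\ \Lambda(v)=|v|\log(e+|v|),&\nu=\sqrt p,&\delta(h)=h\log(1/h)&\text{in Case 2a}.\end{array}$$
Put $q=p/\nu\ge1$, with $p$ as in Theorem 1.1. Then $q=1$ in Cases 1 and 3a, and $q\alpha>1$ outside Case 3a.

### 2.1. Stochastic integrals

Let $b(r)=b+\int y(1_{\{|y|\le r\}}-1_{\{|y|\le1\}})F(dy)$. In all cases, for $r\le1$,
$$\int_{|y|\le r}y^2F(dy)\le Cr^{2-\alpha},\qquad|b(r)|\le Cr\Lambda(1/r).\tag{2.1}$$
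Under (H2-$\alpha$) the first integral is also at least $cr^{2-\alpha}$ for small $r$. Hence
$$|Ee^{izY_h}|\le\exp(-ch|z|^\alpha)\quad\text{for large }|z|.\tag{2.2}$$

For predictable $H$ and $B>0$ we have
$$H\cdot Y=M^B+\int H_s\,b(B/|H_s|)\,ds+\sum H_s\Delta Y_s1_{\{|H_s\Delta Y_s|>B\}},\tag{2.3}$$
where $M^B$ is the compensated sum of the remaining jumps. Put $Q(v)=\int(v^2y^2\wedge1)F(dy)+|v\,b(1/|v|)|$. The bracket of $M^B$, the variation of the drift and the compensator of the number of large jumps have densities bounded by $B^2Q(H/B)$, $BQ(H/B)$ and $Q(H/B)$, respectively. Since $Q(v)\to0$ as $v\to0$, (2.1) gives, for every $\varepsilon>0$,
$$Q(v)\le\varepsilon+C_\varepsilon\min(\Lambda(v),|v|^\nu).\tag{2.4}$$
In particular, $H\cdot Y$ exists when $|H|^\nu$ is locally integrable in time.

**Lemma 2.1.** (a) *For every $\varepsilon>0$,*
$$P\big((H\cdot Y)^*_T\ge1\big)\le\varepsilon+C_\varepsilon E\int_0^T\min(\Lambda(H_t),|H_t|^\nu)\,dt.$$

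(b) *Let $|H|\le L$, let $\sigma$ be a finite stopping time and let $h\le1/3$. For $C_L\delta(h)\le r\le1$,*
$$P\Big(\sup_{t\le h}\Big|\int_\sigma^{\sigma+t}H\,dY\Big|>r\ \Big|\ \mathcal F_\sigma\Big)\le C_Lhr^{-\alpha}.$$

*Proof.* For (a), apply the Doob and Markov inequalities to (2.3) with $B=1$, and use (2.4).

For (b), truncate the jumps of $Y$ at $r$. By (2.1), the drift contributes at most $Lh|b(r)|\le r/2$. A jump larger than $r$ occurs with probability at most $h\theta(r)$. The martingale part has variance at most $CL^2hr^{2-\alpha}$. □

Since $h\delta(h)^{-\alpha}\le1$, the bound in (b) is at most $1/2$ for $r=M\delta(h)$ with $M=M(L)$ large. For such an $M$, put
$$\delta_n=M\delta(1/n),\qquad\mathcal R_n=\{2^j\delta_n:j\ge0\}\cap(0,1],\qquad e_n=\delta_n^\beta+\frac1n\sum_{r\in\mathcal R_n}r^{\beta-\alpha}.$$
Then $e_n\le C/n$ in Case 3a, and $e_n\le C\log n/n$ otherwise. In all cases, therefore,
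$$u_n\delta_n\le M,\qquad\Lambda(u_nx)\le C|x|^\beta/e_n\quad\text{for }x\text{ in a bounded set}.\tag{2.5}$$

### 2.2. A Gronwall lemma

**Lemma 2.2.** *For $\varepsilon,L>0$ there is a constant $C$ with the following property. Let $\tau\le T$ be a stopping time. Suppose that $Z=R+(DZ')\cdot Y$ on $[0,\tau]$, where $R$ is adapted and càdlàg, $D$ and $Z'$ are predictable, $|Z'_t|\le Z^*_{t-}$, and $E\int_0^\tau|D_t|^\nu dt\le L$. Then, for all $a>0$,*
$$P(Z^*_\tau>Ca)\le\varepsilon+P(R^*_\tau>a).$$

*Proof.* Let $\Theta_t=\int_0^t(1+|D_s|^\nu)\,ds$. By (2.4), choose $B=B(\varepsilon,L)$ so that, with probability at least $1-\varepsilon/2$, we have $\Theta_\tau\le B$ and $|D\Delta Y|\le B$ on $[0,\tau]$. Let $\tau'$ be the minimum of $\tau$ and the first time at which $\Theta>B$, $|D\Delta Y|>B$ or $|R|>a$.

Let $N$ be the integral of $Z'$, stopped at $\tau'$, against the first two terms of (2.3) for $H=D$. On $(0,\tau']$ we have $|Z'_t|\le a+N^*_{t-}$. The Doob and Cauchy–Schwarz inequalities give, for every stopping time $S$,
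$$E(N^*_S)^2\le C_BE\int_0^{S\wedge\tau'}\big(a^2+(N^*_{t-})^2\big)\,d\Theta_t.$$
Localize, take for $S$ the passage times of $\Theta$, and apply Gronwall's lemma. This yields $E(N^*_T)^2\le C_B'a^2$. On the event chosen above, intersected with $\{R^*_\tau\le a\}$, we have $Z=R+N$ on $[0,\tau]$. Chebyshev's inequality concludes the proof. □

## 3. Preliminaries on occupation measures

### 3.1. Upper bounds

**Lemma 3.1.** *Let $|f|\le L$. Outside Case 3a, assume also $|f(x)-f(x')|\le L|x-x'|^\gamma$ for some $\gamma\in(0,1]$. Let $\tau\le T$ be a stopping time, let $X_t=X_0+\int_0^{t\wedge\tau}f(X_{s-})\,dY_s$, and suppose that $f(X_t)\ge1/L$ for $t<\tau$. Then the measure $m(\phi)=E\int_0^\tau\phi(X_t)\,dt$ satisfies*
$$m(|\phi|)\le C\|\phi\|_q,$$
*where $C$ depends only on $L,\gamma,q,T$ and the law of $Y$. In Case 1, $m$ has a Hölder continuous density.*

*Proof.* 1. Consider first Case 3a, say with $d>0$. The subordinator $S_t=\sum_{s\le t}|\Delta Y_s|$ has no drift, so $S_t/t\to0$ a.s. as $t\to0$. Fix a closed interval $J$. Starting from $\sigma'_0=0$, let $\sigma_i$ be the first time after $\sigma'_{i-1}$ at which $X\in J$, and put
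$$\sigma_i'=\sigma_i+1\wedge\inf\{s>0:S_{\sigma_i+s}-S_{\sigma_i}>sd/(2L^2)\}.$$
On $[\sigma_i,\sigma_i'\wedge\tau)$ we have $X_t-X_{\sigma_i}\ge(t-\sigma_i)d/(2L)$. The time spent in $J$ during this interval is thus at most $2L|J|/d$. The durations $\sigma_i'-\sigma_i$ are positive and i.i.d., with a law that does not depend on $J$. Hence $m(J)\le C|J|$.

2. In the other cases, $\alpha>1/q$. Let $\chi$ be an even Schwartz function whose Fourier transform equals $1$ on $[-1,1]$ and vanishes off $[-2,2]$. Put
$$\chi_r=r^{-1}\chi(\cdot/r),\qquad\psi_r=\chi_r-\chi_{2r},\qquad N(r)=\|m*\chi_r\|_{q'}\le T\|\chi_r\|_{q'},$$
where $q'$ is conjugate to $q$. We shall prove that, for some $\eta>0$ and all small $r$,
$$\|m*\psi_r\|_{q'}\le Cr^\eta(1+N(r)).\tag{3.1}$$
This gives $1+N(r)\le(1+N(2r))/(1-Cr^\eta)$. So $N(2^{-j})$ is bounded and $m$ has a density in $L^{q'}$. In Case 1 we then have $\|m*\psi_{2^{-j}}\|_\infty\le C2^{-j\eta}$, and Hölder continuity follows from Bernstein's inequality.

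3. Write $G^{[\rho]}(x)=\sup_{|y|\le\rho}|G(x+y)|$. Take a Schwartz function $w\ge1_{[-1,1]}$ with spectrum in $[-1,1]$, and let $w_r=r^{-1}w(\cdot/r)$. Since $|G|\le G^{[r]}*w_r$ and $w_r=w_r*\chi_r$, we have $m(|G|)\le CN(r)\|G^{[r]}\|_q$.

Let $\phi=\psi_r*\phi_0$ with $\|\phi_0\|_q\le1$, and put $\Phi=|\phi|+r|\phi'|$. Young's inequality gives $\|\Phi\|_\infty\le Cr^{-1/q}$ and $\|\Phi^{[r]}\|_q\le C$. Covering $[-\rho,\rho]$ by intervals of length $r$, we obtain
$$m(\Phi^{[\rho]})\le CN(r)(\rho/r)^{1/q},\qquad\rho\ge r.\tag{3.2}$$

For a small $\varepsilon>0$, set $\ell=r^{1-\varepsilon}$, $h=r^{\alpha-\varepsilon^2}$ and $\widetilde X_t=X_t+f(X_t)(Y_{t+h}-Y_t)$. Then
$$|m(\phi)|\le Chr^{-1/q}+\Big|E\int_0^\tau\phi(\widetilde X_t)\,dt\Big|+E\int_0^{(\tau-h)^+}|\phi(X_{t+h})-\phi(\widetilde X_t)|\,dt.\tag{3.3}$$
Let $\mu$ be the law of $-aY_h$, where $a\in[1/L,L]$. We have $\|\psi_r*\mu\|_1\le C$ and, by (2.2), $\|\psi_r*\mu\|_\infty\le Cr^{-1}\exp(-cr^{-\varepsilon^2})$. Interpolating and conditioning on $\mathcal F_t$, we see that the second term of (3.3) is $O(r)$.

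For the third term, let $R_t=|\widetilde X_t-X_t|\vee\sup_{s\le h}|X_{t+s}-X_t|$. Lemma 2.1(b) gives $P(R_t>\rho\mid\mathcal F_t)\le Ch\rho^{-\alpha}$ for $\ell\le\rho\le1$. By (3.2), the event $\{R_t>\ell\}$ contributes at most
$$Chr^{-1/q}+C\sum_{\rho=2^j\ell\le1}h\rho^{-\alpha}m(\Phi^{[2\rho]})\le Chr^{-1/q}+CN(r)\,r^{\varepsilon(\alpha-1/q)-\varepsilon^2}.$$

On $\{R_t\le\ell,\ t+h\le\tau\}$, the difference $X_{t+h}-\widetilde X_t$ equals a stochastic integral with integrand bounded by $L\ell^\gamma$. By Lemma 2.1(b), this integral exceeds $\ell^{1+\gamma/2}$ in modulus with conditional probability at most $C\ell^{\alpha\gamma/2}$. This event therefore contributes at most
$$C\big(\ell^{1+\gamma/2}/r+\ell^{\alpha\gamma/2}\big)m(\Phi^{[\ell]})\le C\big(\ell^{1+\gamma/2}/r+\ell^{\alpha\gamma/2}\big)r^{-\varepsilon/q}N(r).$$
For $\varepsilon$ small, all the resulting powers of $r$ are positive. Duality gives (3.1). □

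**Corollary 3.2.** *Let $f$ be continuous, and bounded and Hölder as in Lemma 3.1. Suppose that $|f|\ge1/L$ on the $\rho$-neighborhood of a compact set $K$. Then every solution of (1.1) satisfies $E\int_0^T|\phi(X_t)|\,dt\le C_\rho\|\phi\|_q$ for $\phi$ vanishing off $K$.*

*Proof.* Consider successive excursions, each starting when $X$ is in $K$ and ending when it has moved by $\rho$. Lemma 3.1 applies conditionally to each of them, for $(f,Y)$ or $(-f,-Y)$. By Lemma 2.1(b), each lasts at least a fixed positive time with conditional probability at least $1/2$. So the expected number of excursions started before $T$ is bounded. □

### 3.2. Lower bounds

In this subsection we are in Case 1. Let $G\ni x_0$ be a bounded open interval and let $K\subset G$ be compact.

**Lemma 3.3.** *Let $0<\gamma<\alpha-1$ and $L\ge1$. There is $c>0$ with the following property. Let $\xi=x_0+H\cdot Y$ and $\tau=T\wedge\inf\{t:\xi_t\notin G\}$, and suppose that $1/L\le H\le L$ on $(0,\tau]$. Then, for $z\in K$ and $0<r\le c$,*
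$$P\Big(\int_0^\tau1_{\{|\xi_t-z|\le r\}}\,dt\ge cr^{\alpha-\gamma}\Big)\ge c.$$

*Proof.* Let $\mathcal L_a$ be the generator of $aY$. All estimates below are uniform in $a\in[1/L,L]$. Let $\mathcal L^0$ be the generator of the centered stable process whose Lévy measure has tails $\theta_\pm r^{-\alpha}$.

1. We first find $c_\pm>0$ such that $v(x)=c_+x_+^\gamma+c_-x_-^\gamma$ satisfies $\mathcal L^0v(\pm1)<0$. Similar computations appear in Fournier (2013). Put
$$s_1=\sin\pi\gamma,\qquad s_2=\sin\pi(\alpha-1-\gamma),\qquad s_3=\sin\pi(\alpha-1),$$
and $k=\Gamma(-\alpha)\Gamma(1+\gamma)\Gamma(\alpha-\gamma)/\pi$. These numbers are positive, and $s_3<s_1+s_2$. By the beta integral and the reflection formula, the integrals of
$$(1+y)^\gamma-1-\gamma y,\qquad(1-y)_+^\gamma-1+\gamma y,\qquad(y-1)_+^\gamma$$
against $y^{-1-\alpha}dy$ on $(0,\infty)$ are $-ks_1$, $-ks_2$ and $ks_3$. Thus
$$\mathcal L^0v(\pm1)=\alpha k\big(-c_\pm(\theta_\pm s_1+\theta_\mp s_2)+c_\mp\theta_\mp s_3\big).$$
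Both values are negative for a suitable ratio $c_+/c_-$, because
$$(\theta_+s_1+\theta_-s_2)(\theta_-s_1+\theta_+s_2)=\theta_+\theta_-(s_1+s_2)^2+(\theta_+-\theta_-)^2s_1s_2>\theta_+\theta_-s_3^2.$$

2. Modify $v$ smoothly off $[-1,1]$ so that it is positive there and eventually constant. Then multiply it by a cutoff near $0$. This gives a smooth $v_r\ge0$, equal to $v$ for $r\le|x|\le1$, with $|v_r^{(j)}|\le Cr^{\gamma-j}$ on $[-r,r]$ for $j=0,1,2$. By (2.1), $|\mathcal L_av_r|\le Cr^{\gamma-\alpha}$ everywhere.

If $t\to0$, $r/t\to0$ and $a\to a_0$, then
$$t^{\alpha-\gamma}\mathcal L_av_r(\pm t)\to a_0^\alpha\mathcal L^0v(\pm1)<0.$$
Indeed, the drift and the jumps larger than $1$ contribute $O(t^{\alpha-1})$. After rescaling $y$ by $t$, the remaining integrand converges locally uniformly and is $O(y^2\wedge|y|)$. The tails of $t^\alpha F(t\,dy)$, restricted to $|y|\le1/t$, converge to $\theta_\pm y^{-\alpha}$ and are bounded by $Cy^{-\alpha}$. This proves the convergence.

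Hence there are $M_0$ and $\rho_0>0$ such that, for small $r$,
$$\mathcal L_av_r(x)\le-1+Cr^{\gamma-\alpha}1_{\{|x|\le M_0r\}},\qquad|x|\le\rho_0.\tag{3.4}$$
We take $\rho_0$ smaller than the distance from $K\cup\{x_0\}$ to $G^c$.

3. Let $\rho<\rho_0$, and let $w$ be the affine path from $x_0$ to $z$ on $[0,T/2]$. We claim that the event $A=\{|\xi_t-w_t|<\rho\text{ for all }t\le T/2\}$ has probability at least $c_\rho>0$.

Let $\chi(x)=(\rho^2-x^2)_+^3$, which is convex on each half-line $\pm x\ge\rho/2$. At a point with $|x|=\rho-s$ and $s>0$ small, split $\mathcal L_a\chi$ at $|y|=\rho/(4L)$. The compensated small jumps have a nonnegative integrand, and those with $|ay|\le s/2$ contribute at least $cs^{3-\alpha}$. The drift is $O(|\chi'|)=O(s^2)$, and the large jumps contribute at least $-C\chi$.

Since $\alpha>1$, for any $C_0$ there is $\lambda$ such that $\mathcal L_a\chi\ge C_0|\chi'|-\lambda\chi$ at these points. The same inequality is trivial for $|x|\ge\rho$. It holds elsewhere after increasing $\lambda$, because $\chi$ is bounded below there. Take $C_0\ge|w'|$. Then $e^{\lambda t}\chi(\xi_t-w_t)$, stopped when $|\xi-w|\ge\rho$, is a submartingale. So $P(A)\ge e^{-\lambda T/2}$.

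4. On $A$, let $\sigma$ be the first time after $T/2$ at which one of the following happens: $|\xi_t-z|\ge\rho_0$; $t=T$; or $\int_{T/2}^t1_{\{|\xi_s-z|\le M_0r\}}\,ds=c_1r^{\alpha-\gamma}$. Itô's formula and (3.4) give
$$E\big(v_r(\xi_\sigma-z)+\sigma-T/2\mid A\big)\le C(\rho+r)^\gamma+Cc_1.$$
In the first two alternatives, the variable on the left is at least a constant independent of $\rho$, $r$ and $c_1$. If these three are small, the third alternative has conditional probability at least $1/2$. Replace $r$ by $r/M_0$ to conclude. □

**Corollary 3.4.** *Let $g$ be Hölder continuous and lie between two positive constants. Let $X$ solve (1.1) with coefficient $g$ up to $\tau=T\wedge\inf\{t:X_t\notin G\}$. There is $c>0$ such that*
$$E\int_0^{\sigma\wedge\tau}\phi(X_t)\,dt\ge c\|\phi\|_1$$
*for every integrable $\phi\ge0$ vanishing off $K$ and every stopping time $\sigma$ with $P(\sigma<T)\le c$.*

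*Proof.* By Lemma 3.1, $m$ has a density that is Hölder of some order $\eta>0$. If it vanished at $z\in K$, we would have $m([z-r,z+r])\le Cr^{1+\eta}$. This contradicts Lemma 3.3 when $\alpha-\gamma<1+\eta$. So $m(\phi)\ge c_0\|\phi\|_1$ for some $c_0>0$. Finally, Lemma 3.1, applied conditionally on $\{\sigma<\tau\}$, bounds the expected integral over $[\sigma\wedge\tau,\tau]$ by $CP(\sigma<T)\|\phi\|_1$. □

## 4. The key lemma

In this section $f$ satisfies the assumptions of Theorem 1.1, and $f'$ has compact support. Let $f_k$ be its mollification at scale $1/k$, and let $f_\infty=f$. We denote by $X^{(k)}$, $X^{n,k}$, $W^{(k)}$ and $U^{(k)}$ the processes associated with $f_k$, all built on the same $Y$, $V$ and marks. Set
$$Z^{n,k}=u_n(X^{n,k}-X^{(k)}).$$

**Lemma 4.1.** (a) *The processes $X^{(k)}$ converge ucp to a solution $X=X^{(\infty)}$ of (1.1). Any solution up to a stopping time coincides with $X$ up to that time.*

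(b) *For every $\varepsilon>0$, $\ \lim_k\limsup_nP\big((Z^{n,k}-Z^{n,\infty})^*_T>\varepsilon\big)=0$.*

(c) *Equation (1.2) is well defined, and $U^{(k)}\to U$ ucp.*

### 4.1. Step 1: Sobolev estimates

The points near which $f$ is not $C^1$ form a compact set on which $f\ne0$. Let $K$ be a small compact neighborhood of this set. For some $r_0>0$ and $L\ge1$, and all large $k\le\infty$, we have $|f_k|\le L$ everywhere and $|f_k|\ge1/L$ within distance $2r_0$ of $K$. We consider only such indices. When $p>1$, the $f_k$ are uniformly Hölder. So Corollary 3.2 applies, uniformly in $k$, on the closed $r_0$-neighborhood of $K$.

For $\varphi$ of the form $f_j$ or $f_l-f_j$, put
$$[\varphi]=\|\varphi'\|_{L^p(K)}+\sup_{x\notin K}|\varphi'(x)|,\qquad\omega(x,r)=\int_{x-r}^{x+r}|\varphi'(y)|\,dy.$$
The numbers $[f_j]$ are bounded, and $[f-f_j]\to0$. We claim that, for any solution $\xi=X^{(k)}$ with $k\le\infty$ and all large $n$,
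$$E\int_0^T|\varphi'(\xi_t)|^\nu dt\le C[\varphi]^\nu,\tag{4.1}$$
$$E\int_0^T\omega(\xi_t,r)^\nu dt\le C\big((r\wedge1)[\varphi]\big)^\nu\qquad(r>0),\tag{4.2}$$
$$E\int_0^T\omega(\xi_\kappa,r)^\nu dt\le C(r[\varphi])^\nu\qquad(r\ge\delta_n),\tag{4.3}$$
$$E\int_0^T\Lambda\big(u_n(\varphi(\xi_{t-})-\varphi(\xi_\kappa))\big)\,dt\le C[\varphi]^\beta.\tag{4.4}$$

Since $q\nu=p$, (4.1) follows from Corollary 3.2. For $r\ge r_0$, (4.2) follows from $\omega\le\|\varphi'\|_1\le C[\varphi]$. For $r<r_0$, use
$$\omega(\cdot,r)\le2r[\varphi]+(|\varphi'|1_K)*1_{[-r,r]}.$$
The last function is supported within $r_0$ of $K$ and has $L^p$ norm at most $2r[\varphi]$, so Corollary 3.2 applies again.

Let $R_i=\sup_{s\le1/n}|\xi_{i/n+s}-\xi_{i/n}|$. Given $\mathcal F_{i/n}$, the event $\{R_i\le\delta_n\}$ has probability at least $1/2$. On it, $\omega(\xi_{i/n},r)\le\omega(\xi_t,2r)$ throughout the cell. So (4.3) follows from (4.2) with horizon $T+1$.

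Finally, on the $i$th cell,
$$|\varphi(\xi_{t-})-\varphi(\xi_\kappa)|^\beta\le\omega(\xi_\kappa,\delta_n)^\beta+\sum_{r\in\mathcal R_n}1_{\{R_i>r\}}\omega(\xi_\kappa,2r)^\beta+C[\varphi]^\beta1_{\{R_i>1\}}.$$
Condition on $\mathcal F_{i/n}$, and use Lemma 2.1(b), (4.3) and $\beta\le\nu$. The expected time integral of the right side is at most $C[\varphi]^\beta e_n$. With (2.5), this gives (4.4).

The same dyadic decomposition shows that the cell oscillations $R_i$ of any $H\cdot Y$ with $|H|\le L$ satisfy
$$E(R_i\wedge1)^\beta\le Ce_n.\tag{4.5}$$

### 4.2. Step 2: proof of (a)

Let $k<\infty$ and $k\le l\le\infty$. Let $\xi$ solve the equation with coefficient $f_l$ up to a stopping time $\tau_0\le T$, and put $Z=\xi-X^{(k)}$.

Given $\eta>0$, choose $g=f_j$ such that $[f_l-g]\le\eta$ for all $l\ge j$. Take any $a>0$ with $a\|g''\|_\infty\le1$, and let $\tau=\tau_0\wedge\inf\{t:|Z_t|>a\}$. With $\varphi=f_l-g$, we have on $(0,\tau]$
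$$f_l(\xi_-)-f_k(X^{(k)}_-)=DZ_-+H,$$
where
$$|D|\le1+|g'(X^{(k)}_-)|,\qquad|H|\le\omega(X^{(k)}_-,a)+\|f_l-f_k\|_\infty.$$
For large $k$, (4.1) and (4.2) give $E\int_0^\tau|D|^\nu dt\le C$ and $E\int_0^\tau|H|^\nu dt\le C(a\eta)^\nu$. By Lemmas 2.1(a) and 2.2,
$$P(Z^*_\tau>C_\varepsilon a\eta)\le\varepsilon,$$
with $C_\varepsilon$ independent of $\eta$, $j$ and $a$. Choose $\eta<1/C_\varepsilon$. Then $P(Z^*_{\tau_0}>a)\le\varepsilon$ for large $k$, and $a$ may be arbitrarily small.

Thus $(X^{(k)})$ is Cauchy ucp. Its limit solves (1.1), since $f_k\to f$ uniformly. The case $l=\infty$ gives uniqueness.

### 4.3. Step 3: proof of (b)

Fix $\varepsilon\in(0,1)$. For $g=f_j$, define $\widehat Z^n$ cell by cell through
$$\widehat Z^n=\big(g'(X_-)\widehat Z^n_\kappa-u_n(g(X_-)-g(X_\kappa))\big)\cdot Y.$$
By (4.1), (4.4) and Lemmas 2.1(a) and 2.2, there is $A\ge M$, independent of $j$ and $n$, such that
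$$P\big((\widehat Z^n)^*_T>A-1\big)\le\varepsilon.\tag{4.6}$$

Let $j\le k\le\infty$, $\varphi=f_k-g$ and $\eta\in(0,1)$. Let $\tau$ be the minimum of $T$ and the first time at which
$$|Z^{n,k}|>A\qquad\text{or}\qquad|X^{(k)}-X|+|f_k(X^{(k)})-f(X)|>\eta.$$
We have
$$Z^{n,k}-\widehat Z^n=\big(g'(X_-)(Z^{n,k}-\widehat Z^n)_\kappa+H^1+H^2+H^3+H^4\big)\cdot Y,$$
where
$$\begin{aligned}H^1&=u_n\big(\varphi(X^{n,k}_\kappa)-\varphi(X^{(k)}_\kappa)\big),\\H^2&=-u_n\big(\varphi(X^{(k)}_-)-\varphi(X^{(k)}_\kappa)\big),\\H^3&=u_n\big(g(X^{n,k}_\kappa)-g(X^{(k)}_\kappa)\big)-g'(X_-)Z^{n,k}_\kappa,\\H^4&=u_n\big(g(X_-)-g(X_\kappa)-g(X^{(k)}_-)+g(X^{(k)}_\kappa)\big).\end{aligned}$$
By (4.1) and Lemma 2.2, there is $a>0$, depending on $\varepsilon$ but not on $j,k,\eta,n$, such that
$$P\big((Z^{n,k}-\widehat Z^n)^*_\tau>\varepsilon\big)\le\varepsilon+\sum_{i=1}^4P\big((H^i\cdot Y)^*_\tau>a\big).\tag{4.7}$$

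On $(0,\tau]$ we have $|H^1|\le u_n\omega(X^{(k)}_\kappa,A/u_n)$, and $A/u_n\ge\delta_n$ by (2.5). Hence (4.3) and (4.4) give
$$E\int_0^\tau|H^1|^\nu dt\le C(A[\varphi])^\nu,\qquad E\int_0^\tau\Lambda(H^2)\,dt\le C[\varphi]^\beta.$$
By Lemma 2.1(a), we can fix $j$ so that the terms $i=1,2$ in (4.7) are each at most $\varepsilon$, for all $k\ge j$.

Next, on $(0,\tau]$,
$$|H^3|\le A\|g''\|_\infty(A/u_n+\eta)+A|g'(X_\kappa)-g'(X_-)|,$$
and the last term tends to zero boundedly as $n\to\infty$.

For $H^4$, write $g(X)-g(X^{(k)})=G\Delta$, with $\Delta=X-X^{(k)}$ and $G=\int_0^1g'(X^{(k)}+v\Delta)\,dv$. Then
$$H^4=u_n\big(G_-(\Delta_--\Delta_\kappa)+(G_--G_\kappa)\Delta_\kappa\big).$$
Before $\tau$, the process $\Delta/\eta$ is bounded by $1$ and is a stochastic integral with integrand bounded by $1$. Therefore $|H^4|\le C_gu_n\eta\sum(R_i\wedge1)$ on $(0,\tau]$. The sum runs over the oscillations, on the current cell, of $X$, of $X^{(k)}$ and of $\Delta/\eta$ stopped at $\tau$. By (4.5) and (2.5), $E\int_0^\tau\Lambda(H^4)\,dt\le C_g\eta^\beta$.

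We can thus fix $\eta$ so that the terms $i=3,4$ in (4.7) are each at most $\varepsilon$ for large $n$. By (4.6) and (4.7), $P(|Z^{n,k}_\tau|\ge A)\le6\varepsilon$. By (a), the other reason for stopping has probability at most $\varepsilon$ when $k$ is large. Consequently
$$\limsup_nP\big((Z^{n,k}-\widehat Z^n)^*_T>\varepsilon\big)\le12\varepsilon$$
for all large $k$, including $k=\infty$. This proves (b).

### 4.4. Step 4: proof of (c)

Write $f_k=g+(f_k-g)$ and $f=g+(f-g)$, with $g=f_j$. Apply (4.1) to the remainders and (a) to the smooth part, then let $j\to\infty$. We obtain
$$f_k'(X^{(k)}_-)\to f'(X_-),\qquad f_kf_k'(X^{(k)}_-)\to ff'(X_-)\qquad\text{in }L^\nu([0,T]\times\Omega).\tag{4.8}$$
In particular, $f'(X_-)\cdot Y$ exists.

We check that $W$ exists and that $W^{(k)}\to W$ ucp. In Cases 1, 2b and 3b, this follows from (4.8) and Lemma 2.1(a) applied to $V$. In Case 2a it follows directly from (4.8).

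In Case 3a, (4.8) and the compensation formula handle the terms containing $ff'$. For the other term, (4.2) gives
$$E\sum_{t\le T}|\Delta\varphi(X^{(k)})_t|\le\int F(dy)\,E\int_0^T\omega(X^{(k)}_t,L|y|)\,dt\le C[\varphi].$$
Also, $\sum_{t\le T}|\Delta g(X^{(k)})_t-\Delta g(X)_t|\to0$ in probability, because its terms are dominated by $C_g|\Delta Y_t|$. The same splitting as before completes this case.

So the linear equation (1.2) has a unique solution, and
$$U^{(k)}-U=\big(f_k'(X^{(k)}_-)(U^{(k)}-U)_-\big)\cdot Y+\big((f_k'(X^{(k)}_-)-f'(X_-))U_-\big)\cdot Y-(W^{(k)}-W).$$
The last two terms tend to zero ucp, and Lemma 2.2 finishes the proof. □

## 5. Proofs of the theorems

### 5.1. Proof of Theorem 1.1

Suppose first that $f'$ has compact support. Theorem A applies to each $f_k$ with $k<\infty$. Lemma 4.1(b), (c) and the usual approximation theorem [Billingsley (1999), Theorem 3.2] give the convergence in law. In Case 2a, the triangle inequality gives the convergence in probability.

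In general, choose $f^R$ equal to $f$ on $[-R,R]$, satisfying (S-$p$), and with compactly supported derivative. To do so, extend $f$ by a constant at an endpoint where $f\ne0$, and in a $C^1$ way at an endpoint where $f=0$. By Lemma 4.1(a), $X$ agrees with the solution for $f^R$ until it leaves $(-R,R)$. This proves uniqueness.

On $\{X^*_T<R-1\}$, the two limiting processes agree on $[0,T]$. So do the two Euler schemes, outside an event whose probability tends to zero, because the scheme for $f^R$ converges ucp. Let $R\to\infty$. □

### 5.2. Proof of Theorem 1.2

Rename the horizon so that tightness holds on $[0,2T]$. Put
$$Z^n=u_n(X^n-X)=H^n\cdot Y,\qquad H^n=u_n\big(f(X^n_\kappa)-f(X_-)\big).$$

**1. Tightness of the integrands.** Consider the event on which $X^*_{2T}\le A$ and $u_n(U^n)^*_{2T}\le A$. On it, $|H^n|\le C_Au_n$. If also $|Z^n|$ exceeds $A+1$ by time $T$, then $Z^n$ must move by at least $1$ between that passage time and the next grid point. By Lemma 2.1(b), this has probability $O(u_n^\alpha/n)\to0$. Hence the variables $(Z^n)^*_T$ are tight.

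It follows that the first time $S$ at which $|H^n\Delta Y|>B$ exceeds $T$ with high probability, if $B$ is large. By compensation, $E\int_0^{S\wedge T}\theta(B/|H^n_t|)\,dt\le1$. Since $\theta(B/|v|)\ge c_B|v|^\alpha-C_B$, we conclude that
$$\int_0^T|H^n_t|^\alpha dt\quad\text{is tight}.\tag{5.1}$$

**2. Comparison of two grids.** From now on $n$ is even. For even $i$, put
$$\zeta_i=1\wedge|f(X^n_{(i+1)/n})-f(X^n_{i/n})|^\alpha.$$
The integrand of the scheme $X^{n/2}$ is constant on $(i/n,(i+2)/n]$. Therefore
$$\zeta_i\le Cnu_n^{-\alpha}\int_{i/n}^{(i+2)/n}\big(|H^n_t|^\alpha+|H^{n/2}_t|^\alpha\big)\,dt.$$
Let $\sigma_n$ be the minimum of $T$ and the first time $t$ at which $|Z^n_t|>A$ or $\sum_{i\text{ even},\,i+1\le nt}\zeta_i>A\log n$. Since $nu_n^{-\alpha}=\log n$, part 1 shows that $P(\sigma_n<T)$ is as small as we wish when $A$ is large, uniformly in large $n$.

Let $\lambda(t)$ be the first point of $(2/n)\mathbb N$ strictly after $t$, and put
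$$\psi_n(x)=E\big(1\wedge|f(x+f(x)Y_{1/n})-f(x)|^\alpha\big).$$
As $E(\zeta_i\mid\mathcal F_{i/n})=\psi_n(X^n_{i/n})$ and $\zeta_i\le1$, we get
$$E\int_0^{\sigma_n}n\psi_n(X^n_{\lambda(t)})\,dt\le2E\sum_{i\text{ even},\ i\le n\sigma_n+2}\zeta_i\le C_A\log n.\tag{5.2}$$

**3. Hölder continuity.** Fix a compact interval $K\subset I$ and a bounded open interval $G\supset K\cup\{x_0\}$ with $\overline G\subset I$. Let $\mathcal D_k$ be the division of $K$ into $2^k$ closed intervals of length $r=r_k$. For $J\in\mathcal D_k$, let $J^*$ be the concentric interval of length $3r$, and set
$$o(J)=|J^*|^{-2}\int_{J^*}\int_{J^*}|f(x)-f(x')|^\alpha\,dx\,dx'.$$
Take $k$ large, and $n$ even and of order $r^{-\alpha}$.

The variables $n^{1/\alpha}Y_{1/n}$ converge in law to a stable variable. By (2.2) and Fourier inversion, their densities converge uniformly. The limiting density is continuous and, since $\alpha>1$, positive everywhere. Hence $\psi_n(x)\ge c\,o(J)$ whenever $x$ lies within a fixed multiple of $r$ from $J$.

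Let $\tau_n$ be the exit time of $X^n$ from $G$. On $\{t<\tau_n,\ X^n_t\in J\}$, Lemma 2.1(b) shows that $X^n_{\lambda(t)}$ is such a point with conditional probability at least $1/2$. Fix $\gamma\in(0,\alpha-1)$, and choose $A$ so that $P(\sigma_n<T)$ is at most half the constant of Lemma 3.3. That lemma and (5.2) give
$$C\log n\ge cn\sum_{J\in\mathcal D_k}o(J)\,E\int_0^{\sigma_n\wedge\tau_n}1_J(X^n_t)\,dt\ge cr^{-\gamma}\sum_{J\in\mathcal D_k}o(J).$$
Since $\gamma$ is arbitrary, $\sum_{J\in\mathcal D_k}o(J)\le C_\gamma r_k^\gamma$ for every $\gamma<\alpha-1$.

The averages of $f$ over $J$, over its halves and over its neighbors differ by at most $Co(J)^{1/\alpha}$. So the dyadic averages converge uniformly on $K$ to a continuous function $\tilde f$, equal to $f$ a.e. Moreover, for $J\in\mathcal D_k$,
$$\operatorname{osc}_J\tilde f\le C\sum_{l\ge k}\max\{o(J')^{1/\alpha}:J'\in\mathcal D_l,\ J'\subset J\}.$$
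Minkowski's inequality yields
$$S_k:=\sum_{J\in\mathcal D_k}(\operatorname{osc}_J\tilde f)^\alpha\le C_\gamma r_k^\gamma\qquad\text{for every }\gamma<\alpha-1.\tag{5.3}$$
As $K$ is arbitrary, $\tilde f$ is defined, positive and locally Hölder on all of $I$.

**4. A logarithmic bound.** Let $g$ be Hölder on $\mathbb R$, lie between two positive constants, and equal $\tilde f$ near $\overline G$. Let $\tau=T\wedge\inf\{t:X_t\notin G\}$.

Since $Y_{1/n}$ has a density and $f$ does not vanish on $I$, the points $X^n_{i/n}$ with $i\ge1$ a.s. avoid the null set $I\cap\{f\ne\tilde f\}$. By part 1, $X^n_\kappa\to X_-$ and $f(X^n_\kappa)\to f(X_-)$ in $dt\otimes P$-measure. Thus $f(X_{t-})=g(X_{t-})$ for a.e. $t<\tau$, a.s. So $X$ solves the equation with coefficient $g$ up to $\tau$.

Let $K'\subset G$ be a compact neighborhood of $K$. For a small fixed $\rho>0$, define
$$\Phi_\varepsilon(x)=\int_{\varepsilon<|y|\le\rho}|g(x+g(x)y)-g(x)|^\alpha F(dy).$$
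This function is Hölder, with a fixed exponent and a constant $O(\varepsilon^{-\alpha})$.

Write $Y_{1/n}=Y'+Y''$, where $Y''$ is the sum of the jumps with modulus in $(\varepsilon,\rho]$. The two terms are independent. Suppose that $\theta(\varepsilon)/n$ is small. Then $Y'=Y_{1/n}$ with high probability, so $P(|Y'|\le\delta_n)\ge1/4$. Also, the law of $Y''$ dominates $(2n)^{-1}1_{\{\varepsilon<|y|\le\rho\}}F(dy)$. The Hölder property of $g$ now gives, for some $\eta\in(0,1]$,
$$n\psi_n(x)\ge c\Phi_\varepsilon(x)-C\varepsilon^{-\alpha}n^{-\eta}\qquad\text{if }x\in G\text{ and }f(x)=g(x).$$

On $\{t<\sigma_n\wedge\tau,\ X_t\in K'\}$, Lemma 2.1(b) gives $|X^n_{\lambda(t)}-X_t|\le2A/u_n$ with conditional probability at least $1/2$. After decreasing $\eta$, we obtain on this event
$$E\big(n\psi_n(X^n_{\lambda(t)})\mid\mathcal F_t\big)\ge c\Phi_\varepsilon(X_t)-C_A\varepsilon^{-\alpha}n^{-\eta}.$$
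Take $n$ of order $\varepsilon^{-2\alpha/\eta}$, and $A$ large enough for Corollary 3.4 to apply to $\sigma_n$ and $K'$. Then (5.2) gives, for small $\varepsilon$,
$$\int_{K'}\Phi_\varepsilon(x)\,dx\le C\log(1/\varepsilon).\tag{5.4}$$

**5. Conclusion.** We may assume $\theta_+>0$; otherwise exchange left and right below. Put
$$\Psi_k(x)=\int_{r_k\le g(x)y\le3r_k}|g(x+g(x)y)-g(x)|^\alpha F(dy),\qquad b_k=\int_{K'}\Psi_k(x)\,dx.$$
By (5.4), $\sum_{k_0\le k\le N}b_k\le CN$ for a large $k_0$.

Fix an integer $m$ with $8\cdot2^{-m(\alpha-1)}\le1/4$. Let $J=[z,z+r]\in\mathcal D_k$ and $x\in[z-2r,z-r]$. For $J'\in\mathcal D_{k+m}$ contained in $J$, the set $\{y:x+g(x)y\in J'\}$ is an interval. Its endpoints are of order $r$, and their ratio is at least $1+2^{-m}/3$. By (H2-$\alpha$), its $F$-measure is at least $c_mr^{-\alpha}$ once $k$ is large. Hence $\min_{J'}|g-g(x)|^\alpha\le Cr^\alpha\Psi_k(x)$ for every such $J'$, and so
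$$(\operatorname{osc}_Jg)^\alpha\le8\max_{J'\subset J}(\operatorname{osc}_{J'}g)^\alpha+Cr^\alpha\Psi_k(x).$$

Average over $x$ and sum over $J$. With $a_k=r_k^{1-\alpha}S_k$, we get, after increasing $k_0$,
$$a_k\le\tfrac14a_{k+m}+Cb_k,\qquad k\ge k_0.$$
By (5.3), the series $\mathcal A(t)=\sum_{k\ge k_0}a_kt^k$ converges for $0<t<1$. It satisfies
$$\mathcal A(t)\le\tfrac14t^{-m}\mathcal A(t)+\frac C{1-t}.$$
Thus $\mathcal A(t)=O(1/(1-t))$ as $t\uparrow1$, which forces $\liminf_ka_k<\infty$.

The piecewise linear interpolants $g_k$ of $g$ on $\mathcal D_k$ converge uniformly to $g$ and satisfy $\int_K|g_k'|^\alpha\le a_k$. Since $\alpha>1$, weak compactness gives $\tilde f=g\in W^{1,\alpha}(K)$. □

### 5.3. Proof of Theorem 1.4

**1. A category argument.** Take $x_0=0$. Let $\mathcal B$ be the set of absolutely continuous $f$ with $f(0)=2$ and $\|f'\|_1\le1$. It is complete for the distance $\|f'-g'\|_1$. For a constant $\varepsilon_0>0$ chosen below and an integer $A$, let $\mathcal B_A$ consist of those $f\in\mathcal B$ for which
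$$P\Big(u_n\max_{i\le n}|X^n_{i/n}-X^{mn}_{i/n}|>A\Big)\le\varepsilon_0\qquad\text{for all }n\ge8,\ m\ge1.$$
Each Euler iterate depends continuously on $f$, so $\mathcal B_A$ is closed by Fatou's lemma. If the normalized errors are tight for some solution, then $f$ belongs to some $\mathcal B_A$, because $u_n$ increases for $n\ge8$. By Baire's theorem, it suffices to show that each $\mathcal B_A$ has empty interior.

For smooth $g\in\mathcal B_A$, let $m\to\infty$ and then apply Theorem A. This gives
$$P(U^*_1>A)\le\varepsilon_0.\tag{5.5}$$
Consider the smooth functions $g_0\in\mathcal B$ with compactly supported derivative, with $\|g_0'\|_1<1$, and with $g_0=2$ on some interval $[-\rho,\rho]$, $0<\rho<1$. They are dense in $\mathcal B$. Fix such a $g_0$ and a small $\eta>0$. We construct a smooth $g$ within distance $3\eta$ of $g_0$ that violates (5.5). Below, $X$ and $U$ refer to $g$.

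**2. Cases 2b and 3b.** As $r\to0$, the process $(r^{-1}Y_{r^\alpha s})_s$ converges in law to a process $Z$. It is symmetric stable, with the drift $b$ added when $\alpha=1$. Fix a smooth $w$ supported in $(1,2)$ with $\|w'\|_1=1$, and put
$$\Xi=\int_0^\infty|w'(2Z_s)|^\alpha ds.$$
We have $P(\Xi>0)>0$. When $\alpha=1$, $Z$ is recurrent and $\Xi=\infty$ a.s. Fix $\varepsilon_0<P(\Xi>0)/4$, which does not depend on $g_0$, and set
$$g(x)=g_0(x)+\frac\eta N\sum_{j=N+1}^{2N}w(2^jx).$$

On $[-\rho,\rho]$ we have $|g-2|\le\eta/N$. By Lemma 2.1(b), the processes $(2^jX_{2^{-j\alpha}s})_s$ therefore converge in law to $2Z$ as $N\to\infty$, uniformly over $N<j\le2N$. Moreover,
$$\int_0^1|g'(X_t)|^\alpha dt\ge\Big(\frac\eta N\Big)^\alpha\sum_j\Xi_j,\qquad\Xi_j=\int_0^{2^{j\alpha}}|w'(2^jX_{2^{-j\alpha}s})|^\alpha ds.$$

Take $a>0$ with $P(\Xi>a)>4\varepsilon_0$; when $\alpha=1$, every $a$ will do. For large $N$, $P(\Xi_j>a)\ge4\varepsilon_0$ for each $j$. So, with probability at least $2\varepsilon_0$, a proportion at least $2\varepsilon_0$ of the $\Xi_j$ exceed $a$. On that event,
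$$\int_0^1|g'(X_t)|^\alpha dt\ge2\varepsilon_0\eta^\alpha aN^{1-\alpha},$$
and the right side can be made arbitrarily large.

At a jump of $V$ we have $\Delta U=-gg'(X_-)\Delta V$. Given $Y$, the number of such jumps on $[0,1]$ with modulus above $2A$ is Poisson, with mean at least $c_A\int_0^1|g'(X_t)|^\alpha dt$. One such jump forces $U^*_1>A$. Hence (5.5) fails.

**3. Case 2a.** Put $\theta'=\theta_+-\theta_-\ne0$ and $\varepsilon_0=1/4$. Let $w\ge0$ be smooth and $1$-periodic with mean $1$, and set $a=-\operatorname{sgn}(\theta')\eta w$. Let $\chi$ be a smooth cutoff, equal to $1$ on $[-\rho,\rho]$ and supported in $[-1,1]$. For small $r$, define
$$g(0)=2,\qquad g'(x)=g_0'(x)+\chi(x)a(x/r),\qquad D_t=a(X_{t-}/r).$$

For fixed $w$, these functions $g$ are uniformly Lipschitz. With $h=r^{3/4}$, two applications of Lemma 2.1(b) give
$$X_t-X_{t-h}-g(X_{t-h})(Y_t-Y_{t-h})=O_P(\delta(h)^2)=o_P(r).$$
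Conditioning on $\mathcal F_{t-h}$ and using (2.2), we get $Ee^{2\pi ik(X_t-X_s)/r}\to0$ as $r\to0$, for $s<t$ and integers $k\ne0$. A second moment computation and trigonometric approximation then give
$$\int_0^t\phi(X_s/r)\,ds\to t\int_0^1\phi(x)\,dx\quad\text{ucp}\tag{5.6}$$
for every continuous $1$-periodic $\phi$. In particular, $E\int_0^t|D_s|\,ds\to\eta t$.

Here $\int(v^2y^2\wedge1)F(dy)\le C(1+|v|)$. We can therefore fix $t_0\in(0,1]$, independent of $w$, such that for small $r$ the following event has probability at least $3/4$: on $[0,t_0]$, we have $|X|\le\rho$ and $|D\Delta Y|\le1/2$. On this event, with $\mathcal E$ the stochastic exponential of $D\cdot Y$,
$$|U_{t_0}|=\frac{\theta'^2}4\int_0^{t_0}\frac{\mathcal E_{t_0}}{\mathcal E_s}\,g(X_s)|D_s|\,ds.$$

Let $\widetilde M$ be the martingale in (2.3) for $H=D$ and $B=1/2$. For small $r$, $E[\widetilde M,\widetilde M]_{t_0}$ is bounded independently of $w$. We have $b(v)\sim-\theta'\log(1/v)$ as $v\to0$, and $\log(1+x)\ge x-x^2$ for $|x|\le1/2$. By the choice of the sign of $D$, on the same event,
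$$\log\frac{\mathcal E_{t_0}}{\mathcal E_s}\ge c\int_s^{t_0}|D_t|\log(1+|D_t|)\,dt-C-2\widetilde M^*_{t_0}-[\widetilde M,\widetilde M]_{t_0}.$$

Restrict the integral for $|U_{t_0}|$ to $s\le t_0/2$ and use (5.6). For small $r$, with probability at least $1/2$,
$$|U_{t_0}|\ge c\exp\Big(c\int_0^1w(x)\log(1+\eta w(x))\,dx\Big),$$
where $c>0$ does not depend on $w$. If $w$ is concentrated on a short enough part of its period, the right side exceeds $A$. Hence (5.5) fails again. □
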